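\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\def\R{\mathbb{R}}
\def\calS{\mathcal{S}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\poly}{poly}

\title{Tukey Depth Regions in $O(n\log n)$ Time in the Plane\\ and $O(n^2)$ Time in Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-0.5in}

\begin{abstract}
Let $P$ be a set of $n$ points in general position in $\R^d$. Given an integer $k$, the depth region problem asks for the set of all points $q$ such that every closed halfspace containing $q$ contains at least $k$ points of $P$. The best known algorithms take $O(n\log^2 n)$ expected time in the plane (Chan, 2004) and $O(n^2\log^4 n)$ time in $\R^3$ (Oh and Ahn, 2019). We solve the planar problem deterministically in $O(n\log n)$ time. In $\R^3$, we compute the region as an intersection of halfspaces deterministically in $O(n^2)$ time, and its face structure in $O(n^2\log n)$ time. The bounds $O(n\log n)$ and $O(n^2)$ are optimal. Within the same two bounds we find a Tukey median, which previously required randomization.

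For every fixed $d\ge4$, we compute the region as an intersection of halfspaces in $n^{d-1}\log^{O(1)}n$ time, and we show that it can have $\Omega(n^{d-1})$ facets. No bound below $O(n^d)$ was known for the running time.
\end{abstract}

\section{Introduction}

Let $P$ be a set of $n$ points in $\R^d$, where $d\ge 2$ is a constant. The \emph{Tukey depth} of a point $q\in\R^d$ is the least number of points of $P$ in a closed halfspace containing $q$~\cite{Tukey}. Given an integer $1\le k\le n$, the \emph{depth region problem} asks for the convex polytope $D_k$ of all points of depth at least $k$. Let $k^*$ be the largest $k$ with $D_k\ne\emptyset$. A point of $D_{k^*}$ is a \emph{Tukey median}.

Depth regions are the multivariate counterpart of quantiles. They include the convex hull $D_1$ and the \emph{center region} $D_{\lceil n/(d+1)\rceil}$. Cole, Sharir, and Yap~\cite{CSY} studied them under the name $k$-hulls. In the plane, Matou\v{s}ek~\cite{MatCenter} computed $D_k$ in $O(n\log^4 n)$ time and a Tukey median in $O(n\log^5 n)$ time. Langerman and Steiger~\cite{LS} lowered the second bound to $O(n\log^3 n)$. In $\R^3$, Agarwal, Sharir, and Welzl~\cite{ASW} showed that the center region has worst-case complexity $\Theta(n^2)$ and computed $D_k$ in $O(n^{2+\varepsilon})$ time. Oh and Ahn~\cite{OA} improved this to $O(n^2\log^4 n)$. They also pointed out that for $d>3$ it is open whether one can beat the $O(n^d)$ time needed to build the dual arrangement. See~\cite{FLMN} for the exact algorithms used in statistics.

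Randomization gives better bounds. Chan~\cite{Chan,CHJ} found a Tukey median in $O(n\log n+n^{d-1})$ expected time, and a planar depth region in $O(n\log^2 n)$ expected time. In the plane, computing $D_1$ or $k^*$ requires $\Omega(n\log n)$ time (see~\cite{CHJ}). Thus, to our knowledge, no optimal algorithm for depth regions was known in any dimension $d\ge2$, even with randomization. For the median, deterministic algorithms were slower than randomized ones.

\paragraph{Our result.}
We work in the real RAM and assume, as in~\cite{CHJ,FLMN}, that no $d+1$ points of $P$ lie on a hyperplane. All our algorithms are deterministic.

\begin{center}
\begin{tabular}{l|l|l|l}
Problem & Deterministic & Randomized & This paper\\ \hline
$D_k$ in $\R^2$ & $O(n\log^4n)$ \cite{MatCenter} & $O(n\log^2n)$ \cite{Chan} & $O(n\log n)$\\
Median in $\R^2$ & $O(n\log^3n)$ \cite{LS} & $O(n\log n)$ \cite{Chan} & $O(n\log n)$\\
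$D_k$ in $\R^3$, by halfspaces & $O(n^2\log^4n)$ \cite{OA} & & $O(n^2)$\\
$D_k$ in $\R^3$, face structure & $O(n^2\log^4n)$ \cite{OA} & & $O(n^2\log n)$\\
Median in $\R^3$ & $n^2\log^{O(1)}n$, via \cite{OA} & $O(n^2)$ \cite{Chan} & $O(n^2)$\\
$D_k$ in $\R^d$, $d\ge4$, by halfspaces & $O(n^d)$ & & $n^{d-1}\log^{O(1)}n$
\end{tabular}
\end{center}

Here ``by halfspaces'' means that the output is a list of halfspaces, some possibly redundant, whose intersection is $D_k$. Such a list may need $\Omega(n^{d-1})$ entries (Theorem~\ref{thm:lower}). So the third row is optimal, and the last row is optimal up to a polylogarithmic factor. We do not know how to remove that factor, or the logarithm in the fourth row.

\subsection{Our techniques}

As in~\cite{MatCenter,ASW}, we pass to the dual, where the task is to find the upper hull of the $k$-level of $n$ hyperplanes. Our starting point is the idea behind Wang's deterministic distance selection algorithm~\cite{Wang}. When one exact decision costs as much as the whole time budget, he uses \emph{quasi-decisions}, which may err by a prescribed number of ranks and get cheaper as that number grows. The error is lowered in phases, and the accurate phases are accelerated by the $\Gamma$-framework of Chan and Zheng~\cite{CZ}. Counting with gradually increasing accuracy was used earlier for slope selection~\cite{CSSS}. We apply the idea to a whole convex surface instead of a single number.

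\paragraph{Two bottlenecks.}
The first bottleneck is the size of the undecided part. With error $t$, we want to confine it to $O((n/t)^{d-1})$ cells with $O(t)$ hyperplanes each. Refining the cells independently loses a constant factor per phase, and hence $n^\varepsilon$ overall. Chazelle's hierarchical cuttings~\cite{Chazelle} avoid such a loss by charging cells to arrangement vertices. However, when the error drops by a factor $\rho$, the boundary of a cell alone can create about $\rho^{d-1}$ children. This is negligible when all of space is subdivided, but not when we follow a surface.

The second bottleneck is the cost of pruning. It requires convex hull computations, which in $\R^3$ take $O(n^2\log n)$ time in the last phases.

\paragraph{Our solution to the bottlenecks.}
Our cells are vertical prisms. We maintain the hull of a set of points known to lie on or below the $k$-level, and we discard a prism once this hull covers the level inside it. Raz's theorem on the outer zone of a convex body~\cite{Raz} bounds the number of arrangement vertices that are near the level and above the hull. Since the walls of a prism are vertical, the same bound holds inside each wall, in one dimension less. The boundary term then drops to about $\rho^{d-2}$, and no loss accumulates.

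For the second bottleneck, we observe that each pruning decision has a certificate of constant size. On very small subproblems we guess the certificates and only check them. This use of the $\Gamma$-framework follows Chan, Cheng, and Zheng~\cite{CCZ}.

\paragraph{Outline.}
Section~\ref{sec:pre} sets up the dual problem. Section~\ref{sec:cover} proves the refinement theorem, which holds in every dimension. Sections~\ref{sec:plane}, \ref{sec:space}, and~\ref{sec:high} treat $d=2$, $d=3$, and $d\ge4$.

\section{Preliminaries}\label{sec:pre}

We write points of the dual space as $(x,z)$, with $x\in\R^{d-1}$ and $z$ vertical.

An \emph{instance} $(H,\Delta)$ consists of a $(d-1)$-simplex $\Delta\subset\R^{d-1}$ and a finite set $H$ of affine functions, at most $d$ of which have the same value at any one point of $\Delta$. Its \emph{size} is $|H|$. The \emph{level} $\lambda_j(x)$ is the $j$-th smallest of the values $h(x)$, $h\in H$. We set $\lambda_j=-\infty$ and $D_j=\R^d$ for $j\le0$. For $x\in\Delta$ and $j\le j'\le|H|$,
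\begin{equation}\label{eq:between}
\bigl|\{h\in H:\lambda_j(x)\le h(x)\le\lambda_{j'}(x)\}\bigr|\le j'-j+2d .
\end{equation}
To \emph{pad} an instance is to add constant functions $B+1,B+2,\ldots$, where $B$ is the largest value of a function of $H$ on $\Delta$. This does not change the existing levels.

For a finite set $V\subset\Delta\times\R$, let $C_V(x)=\max\{z:(x,z)\in\conv V\}$, with $\max\emptyset=-\infty$. The function $C_V$ is concave.

\begin{definition}[Witness Set]
For an integer $\delta\ge0$, a finite set $V\subset\Delta\times\R$ is a \emph{$\delta$-witness set for rank $k$} if $z\le\lambda_k(x)$ for all $(x,z)\in V$, and $\lambda_{k-\delta}\le C_V$ on $\Delta$.
\end{definition}

Fix a $d$-simplex with the origin in its interior. Every nonzero vector is a positive multiple of a point on one of its facets. Parametrize a facet by an affine map $u:\Delta\to\R^d$, and let $H$ consist of the functions $x\mapsto\langle u(x),p\rangle$, $p\in P$. By general position, $(H,\Delta)$ is an instance. We call these the $d+1$ \emph{instances of $P$}.

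\begin{lemma}\label{lem:dual}
Take a $\delta$-witness set for rank $k$ in each (possibly padded) instance of $P$. Let $Q$ be the intersection of the halfspaces $\{q:\langle u(x),q\rangle\ge z\}$ over all their points $(x,z)$. Then $D_k\subseteq Q\subseteq D_{k-\delta}$.
\end{lemma}
\begin{proof}
We have $q\in D_j$ if and only if $\langle u(x),q\rangle\ge\lambda_j(x)$ for all $x\in\Delta$ in all $d+1$ instances. For $j\le n$ this restates the definition of depth. For $j>n$ both sides are false, since $\langle u,q-p\rangle$ cannot be positive for all $u\neq0$. The inclusion $D_k\subseteq Q$ follows. If $q\in Q$, then the affine function $\langle u(x),q\rangle$ is at least $C_V\ge\lambda_{k-\delta}$ in each instance, so $q\in D_{k-\delta}$.
\end{proof}

\paragraph{Hull tests.}
In a \emph{hull test} of size $N$, we are given a set $W$ with $C_W$ finite on $\Delta$, and query points in $\Delta\times\R$, with $N$ points in all. Each query $(x,z)$ must be labeled \emph{inner} if $z\le C_W(x)$ and \emph{outer} otherwise. This takes $O(N^2)$ time, since each query is a linear program in $d$ variables and is solvable in linear time~\cite{Megiddo}. For $d=3$, a convex hull computation and planar point location take $O(N\log N)$ time~\cite{PS}. They also give, for each inner query, a nonvertical triangle spanned by $W$ on or below which it lies. For $d=2$, Graham's scan takes $O(N)$ time if the points are sorted by $x$.

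\subsection{Approximate levels}

A \emph{range} is a set of affine functions defined by a condition on whether their graphs pass above, through, or below two given points. Ranges have bounded VC-dimension. A subset $A\subseteq G$ is an \emph{$\varepsilon$-approximation} of $G$ if the fractions of $A$ and of $G$ in any range differ by at most $\varepsilon$. We use two standard facts.
\begin{enumerate}
\item[(F1)] For constant $\varepsilon>0$, an $\varepsilon$-approximation of constant size can be computed deterministically in $O(|G|)$ time~\cite{MatApprox}.
\item[(F2)] For $0<\eta\le1/2$, with probability at least $3/4$, a sample of $O(\eta^{-1}\log\eta^{-1})$ independent uniform draws from $A$ meets every range that contains at least $\eta|A|$ members of $A$~\cite{HW}.
\end{enumerate}

The next lemma is the usual way of approximating a level by a level of a sample (see, e.g., \cite{HKS}).

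\begin{lemma}\label{lem:level}
Let $(G,\tau)$ be an instance of size $m$ with levels $\lambda^G_j$. Let $j,\gamma\ge1$ be integers with $j+\gamma\le m\le\kappa\gamma$, where $\kappa$ is a constant. In $O(m)$ time one can compute a function $\mu$ with $\lambda^G_j\le\mu\le\lambda^G_{j+\gamma}$ on $\tau$, and a triangulation of $\tau$ on whose simplices $\mu$ is affine. The number of simplices is bounded in terms of $d$ and $\kappa$.
\end{lemma}
\begin{proof}
Let $\eta=1/(2\kappa)\le\gamma/(2m)$, let $A$ be an $\eta$-approximation of $G$, and let $l=\lceil|A|(j/m+\eta)\rceil\le|A|$. Let $\mu$ be the $l$-th level of $A$, which we triangulate in constant time. At any $x$, at least $(l/|A|-\eta)m\ge j$ functions of $G$ have value at most $\mu(x)$. At most $((l-1)/|A|+\eta)m<j+\gamma$ have a smaller value.
\end{proof}

\subsection{The outer zone}

Raz~\cite[Theorem 1]{Raz} proved the following. Given $m$ hyperplanes in general position in $\R^i$ and a closed convex set $K$, the cells of the arrangement that meet $\partial K$ have $O(m^{i-1})$ vertices outside $K$ in total. We combine this with the sampling argument of Clarkson and Shor~\cite{CS}.

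\begin{lemma}\label{lem:zone}
Let $1\le i\le d$ and $w\ge2$. Let $\varphi$ be an $(i-1)$-simplex, $C$ a continuous concave function on $\varphi$, and $G$ a family of $m$ affine functions. Consider the $i$-subsets of $G$ whose graphs have exactly one common point $(x,z)$ over $\aff\varphi$, where $x\in\relint\varphi$, $z>C(x)$, and at most $w$ functions of $G$ have their value at $x$ in $[C(x),z]$. There are $O(m^{i-1}w)$ such subsets, with a constant depending only on $d$.
\end{lemma}
\begin{proof}
The claim is immediate if $i=1$ or $w\ge m$. Otherwise, note that the conditions survive a small perturbation of $G$. So we may assume that the graphs are in general position in $\aff\varphi\times\R\cong\R^i$. Let $K=\{(x,z):x\in\varphi,\ z\le C(x)\}$.

Sample each function independently with probability $1/w$. Fix a subset as in the statement. With probability at least $w^{-i}(1-1/w)^w\ge w^{-i}/4$, it is sampled and no other function with value in $[C(x),z]$ is. In that case no sampled graph meets the vertical segment from $(x,C(x))$ to $(x,z)$, except at its top. Hence $(x,z)\notin K$ is a vertex of a cell of the sample that meets $\partial K$. By Raz's theorem, the expected number of such vertices is $O((m/w)^{i-1})$. Multiplying by $4w^i$ gives the bound.
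\end{proof}

\section{Covers and their refinement}\label{sec:cover}

This section develops the representation of the undecided part of the level. Fix an instance $(H,\Delta)$ and let $M=6d^2$.

\begin{definition}[Cover]
Let $k,t\ge1$ be integers with $k+3t\le|H|$. A \emph{$(k,t)$-cover} consists of a finite set $W\subset\Delta\times\R$ and a set of $(d-1)$-simplices in $\Delta$ with disjoint interiors, called \emph{cells}. Each cell $\tau$ has a \emph{list} $H_\tau\subseteq H$ and an integer \emph{offset} $o_\tau\ge0$. We write $\lambda^\tau_j$ for the $(j-o_\tau)$-th level of $H_\tau$. The following must hold.
\begin{enumerate}
\item[(C1)] $z\le\lambda_k(x)$ for all $(x,z)\in W$, and $C_W$ is finite on $\Delta$.
\item[(C2)] $o_\tau<k$ and $k+3t-o_\tau\le|H_\tau|\le Mt$ for every cell $\tau$.
\item[(C3)] For every $j\le k+3t$, we have $\lambda^\tau_j\le\lambda_j\le\max\{\lambda^\tau_j,C_W\}$ on every cell $\tau$, and $\lambda_j\le C_W$ at all points of $\Delta$ that lie in no cell.
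\end{enumerate}
\end{definition}

A list thus determines the level only where the level rises above $C_W$. The main result of this section is the following.

\begin{theorem}[Refinement]\label{thm:refine}
There is an integer $\rho\ge6$, depending only on $d$, with the following property. Given a $(k,t)$-cover with $N$ cells and point set $W$, where $\rho$ divides $t$, and an integer $k'\in[k,k+2t]$, one can compute a $(k',t/\rho)$-cover with $|W|+O(N)$ points and at most
\[
\tfrac12\rho^{d-1}N+O\bigl((|H|/t)^{d-1}\bigr)
\]
cells. This takes $O(Nt)$ time plus one hull test of size $O(|W|+N)$.
\end{theorem}

Suppose that the instance has size at most $n$. Let $t_0$ be the least power of $\rho$ with $t_0\ge n$, and pad the instance to size $4t_0$. For $k\le n$, the single cell $\Delta$ with list $H$ and offset $0$ is a $(k,t_0)$-cover, if $W$ consists of the points $(x,\lambda_k(x))$ at the vertices $x$ of $\Delta$. Starting from this cover, we apply Theorem~\ref{thm:refine} repeatedly. Each application is a \emph{phase}.

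\begin{corollary}\label{cor:phases}
For any choice of the ranks $k'$, the cover with parameter $t$ has $O((n/t)^{d-1})$ cells and points. The phase that produces it takes $O(n^{d-1}/t^{d-2})$ time plus one hull test of size $O((n/t)^{d-1})$.
\end{corollary}
\begin{proof}
Let $N_t$ be the number of cells and $y_t=N_t(t/n)^{d-1}$. Then $y_{t_0}=O(1)$ and $y_{t/\rho}\le y_t/2+O(1)$, so $y_t=O(1)$. The number of points is bounded by a geometric sum.
\end{proof}

Before proving the theorem, we record two ways of using a cover.

\begin{lemma}\label{lem:use}
Consider a $(k,t)$-cover with $N$ cells.
\begin{enumerate}
\item[(a)] Let $k\le j\le k+3t$. If $V_\tau$ is a $\delta$-witness set for rank $j-o_\tau$ in $(H_\tau,\tau)$ for every cell $\tau$, then $W\cup\bigcup_\tau V_\tau$ is a $\delta$-witness set for rank $j$. In particular, if $t=1$, a $0$-witness set for rank $j$ can be found in $O(N+|W|)$ time.
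\item[(b)] Let $t'=t/\rho$ be an integer, where $\rho$ is a constant, and let $k\le j\le k+3t$. In $O(Nt)$ time one can compute a set $U_j$ of $O(1)$ points per cell such that $W\cup U_j$ is a $t'$-witness set for rank $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) All the points lie on or below $\lambda_j$, by (C1) and (C3). Their hull is at least $C_W$ everywhere and at least $\lambda^\tau_{j-\delta}$ on $\tau$. By (C3) it is at least $\lambda_{j-\delta}$. If $t=1$, the lists have constant size, and we let $V_\tau$ be the vertex set of the graph of $\lambda^\tau_j$ over $\tau$.

(b) We apply (a) with $\delta=t'$. If $j-t'\le o_\tau$, take $V_\tau=\emptyset$. Otherwise Lemma~\ref{lem:level}, with $\kappa=M\rho$, gives $\mu$ with $\lambda^\tau_{j-t'}\le\mu\le\lambda^\tau_j$. Let $V_\tau$ consist of the points $(x,\mu(x))$ at the vertices $x$ of its triangulation.
\end{proof}

\subsection{Algorithm description}

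Let $t'=t/\rho$. The constant $\rho$, and then a small constant $\varepsilon$, will be fixed in Section~\ref{sec:count}. Since $\rho\ge6$, we have $k'+6t'\le k+3t$. So (C3) applies to every rank used below.

We first compute $W_1=W\cup U_{k'}$ by Lemma~\ref{lem:use}(b), and write $C=C_{W_1}$. Then
\begin{equation}\label{eq:C}
\lambda_{k'-t'}\le C\quad\text{on }\Delta .
\end{equation}
For each cell $\tau$ we compute an $\varepsilon$-approximation $A$ of $H_\tau$, and, by Lemma~\ref{lem:level}, a function $\mu$ with
\[
\lambda^\tau_{k'+3t'}\le\mu\le\lambda^\tau_{k'+4t'}\quad\text{on }\tau .
\]
The \emph{walls} of $\tau$ are the $d$ vertical hyperplanes through its facets. The arrangement of the walls and the graphs of $A$ has $O(1)$ vertices over $\tau$. One hull test against $W_1$ labels these vertices, for all cells, as inner or outer.

Next, for each cell $\tau$, we try every subset $R\subseteq A$ as follows.

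\paragraph{The ceiling.}
For $y\in\tau$ let $R_y=\{h\in R:h(y)\ge\mu(y)\}$. We reject $R$ if some $R_y$ is empty. Otherwise we define its \emph{ceiling}
\[
f_R(x)=\max_{y\in\tau}\ \min_{h\in R_y}h(x)\qquad(x\in\tau).
\]
Taking $y=x$ shows that $f_R\ge\mu$. There are finitely many sets $R_y$, so $f_R$ is continuous. The sign of $z-f_R(x)$ depends only on the signs of $z-h(x)$, $h\in R$. Hence the graph of $f_R$ is a union of faces of the arrangement of the walls and the graphs of $R$. These faces form a polytopal complex that projects bijectively onto $\tau$.

\paragraph{The children.}
Order the vertices of this complex so that the inner ones come first, and take the bottom-vertex triangulation for this order. That is, triangulate each face by joining its first vertex to the triangulations of its facets that do not contain that vertex. We discard every $(d-1)$-simplex whose vertices are all inner. The projections of the other $(d-1)$-simplices are the \emph{children} of $\tau$.

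\paragraph{The lists.}
Let $\sigma$ be a child with vertices $x_1,\ldots,x_d$. Note that $f_R$ is affine on $\sigma$. A function $h\in H_\tau$ is \emph{low} if $h(x_l)<\lambda^\tau_{k'}(x_l)$ for all $l$, and \emph{high} if $h(x_l)>f_R(x_l)$ for all $l$. The list $H_\sigma$ consists of the remaining functions of $H_\tau$, and $o_\sigma$ is $o_\tau$ plus the number of low functions. We \emph{accept} $R$ if $|H_\sigma|\le Mt'$ for all children $\sigma$.

\medskip
For each cell we keep an accepted subset with the fewest children; Section~\ref{sec:count} shows that an accepted subset exists. These children are the new cells. The new point set $W'$ consists of $W_1$ and the points $(x_l,\lambda^\tau_{k'}(x_l))$ at the vertices of the new cells.

There are $O(1)$ subsets $R$ per cell, each with $O(1)$ children, which are found in constant time. A list takes $O(t)$ time by linear-time selection. This proves the bounds on the time and on the number of points.

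\subsection{Algorithm correctness}

We prove correctness in a slightly stronger form, which is needed in Section~\ref{sec:space}.

\begin{lemma}\label{lem:sound}
The result is a $(k',t')$-cover. This remains true if the hull test wrongly labels some inner vertices as outer.
\end{lemma}
\begin{proof}
Condition (C1) holds because $W_1$ is a witness set for rank $k'$ and $\lambda^\tau_{k'}\le\lambda_{k'}$.

Let $\sigma$ be a child of $\tau$. Fewer than $k'-o_\tau$ functions are low, so $o_\sigma<k'$. Since $f_R\ge\lambda^\tau_{k'+3t'}$, at least $k'+3t'-o_\tau$ functions are not high. Therefore $|H_\sigma|\ge k'+3t'-o_\sigma$. As $R$ was accepted, (C2) holds.

For (C3), let $j\le k'+3t'$ and $x\in\sigma$. The high functions exceed $f_R(x)\ge\lambda^\tau_j(x)$, so deleting them does not affect $\lambda^\tau_j(x)$. Thus $\lambda^\sigma_j(x)$ is what $\lambda^\tau_j(x)$ becomes when the values of the low functions are replaced by $-\infty$. Those values are less than $C_{W'}(x)$, because $C_{W'}$ is concave and exceeds the low functions at the vertices of $\sigma$. Consequently
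\[
\lambda^\sigma_j(x)\le\lambda^\tau_j(x)\quad\text{and}\quad
\max\{\lambda^\sigma_j(x),C_{W'}(x)\}=\max\{\lambda^\tau_j(x),C_{W'}(x)\}.
\]
Now (C3) for $\sigma$ follows from (C3) for $\tau$ and $C_W\le C_{W'}$.

On the projection of a discarded simplex, concavity gives $\lambda^\tau_j\le f_R\le C$, and hence $\lambda_j\le C_{W'}$. Outside the old cells, $\lambda_j\le C_W\le C_{W'}$. The labels were used only through the fact that vertices labeled inner are inner.
\end{proof}

\subsection{Bounding the number of cells}\label{sec:count}

Fix a cell $\tau$ and let $m=|H_\tau|$. By (C2), $t<m\le Mt$. Call $R\subseteq A$ a \emph{net} if it meets every range that contains more than $t'$ members of $H_\tau$.

\begin{lemma}\label{lem:net}
Every net $R$ is accepted and satisfies $f_R\le\lambda^\tau_{k'+5t'}$.
\end{lemma}
\begin{proof}
Let $x,y\in\tau$. At least $k'+5t'-o_\tau$ functions of $H_\tau$ satisfy $h(x)\le\lambda^\tau_{k'+5t'}(x)$, and fewer than $k'+4t'-o_\tau$ satisfy $h(y)<\mu(y)$. So more than $t'$ functions satisfy the first inequality and not the second, and $R$ contains one of them. This shows that $R_y\neq\emptyset$ and proves the bound on $f_R$.

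Let $\sigma$ be a child and $h\in H_\sigma$. One possibility is that $\lambda^\tau_{k'}(x_l)\le h(x_l)\le f_R(x_l)$ at some vertex $x_l$. By \eqref{eq:between}, this holds for at most $5t'+2d$ functions per vertex. Otherwise, since $h$ is neither low nor high, there are two vertices with $h(x_l)>f_R(x_l)$ and $h(x_{l'})<f_R(x_{l'})$. No function of $R$ satisfies these two inequalities, since the simplex over $\sigma$ lies in a closed face of the arrangement. As $R$ is a net, at most $t'$ functions of $H_\tau$ satisfy them. Hence $|H_\sigma|\le d(5t'+2d)+d^2t'\le Mt'$.
\end{proof}

For the analysis, use Lemma~\ref{lem:level} to fix a function $\nu$ on $\tau$ with $\lambda^\tau_{k'+5t'}\le\nu\le\lambda^\tau_{k'+6t'}$. Its number of pieces is bounded in terms of $d$ and $\rho$, independently of $\varepsilon$.

\begin{definition}[Exposed Sequence]
Let $\varphi$ be a face of $\tau$ of dimension $i-1$, where $1\le i\le d$. A sequence $(h_1,\ldots,h_i)$ is \emph{exposed on $\varphi$} if the system $z=h_1(x)=\cdots=h_i(x)$, $x\in\aff\varphi$, has a unique solution, and this solution satisfies
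\begin{equation}\label{eq:exposed}
x\in\relint\varphi\quad\text{and}\quad C(x)<z\le\nu(x).
\end{equation}
For $G\subseteq H_\tau$, let $X_\varphi(G)$ be the number of such sequences in $G^i$.
\end{definition}

The entries of an exposed sequence are necessarily distinct. Below, $a_1,a_2,a_3$ denote constants that depend only on $d$.

\begin{lemma}\label{lem:children}
A net $R$ has at most $a_1\sum_\varphi X_\varphi(R)$ children, where $\varphi$ runs over all faces of $\tau$, including $\tau$.
\end{lemma}
\begin{proof}
Each $(d-1)$-simplex of the triangulation comes from a chain of faces $F_0\subset\cdots\subset F_{d-1}$ with $\dim F_l=l$, and its vertices are the first vertices of these faces. If the vertex $F_0$ is inner, then so is the first vertex of every $F_l$. Thus every child comes from a chain that starts at an outer vertex. At most $2d$ hyperplanes of the arrangement pass through a vertex, so the number of chains starting there is bounded in terms of $d$.

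Let $(x,z)$ be an outer vertex of the ceiling. Let $\varphi$ be the face of $\tau$ with $x\in\relint\varphi$, of dimension $i-1$. The walls through $(x,z)$ intersect in $\aff\varphi\times\R$. Since $(x,z)$ is a vertex of the arrangement, some $i$ graphs of $R$ meet this flat in the single common point $(x,z)$. By Lemma~\ref{lem:net}, $C(x)<z=f_R(x)\le\nu(x)$. So these functions form a sequence exposed on $\varphi$, and the sequence and $\varphi$ determine the vertex.
\end{proof}

\begin{lemma}\label{lem:exposed}
For a face $\varphi$ of dimension $i-1$ we have $X_\varphi(H_\tau)\le a_2m^{i-1}t'$. Moreover, the sum of $X_\tau(H_\tau)$ over all cells $\tau$ is at most $a_2|H|^{d-1}t'$.
\end{lemma}
\begin{proof}
If $(x,z)$ satisfies \eqref{eq:exposed}, then $\lambda_{k'-t'}(x)\le C(x)<z\le\lambda_{k'+6t'}(x)$, by \eqref{eq:C} and (C3). By \eqref{eq:between}, at most $w=7t'+2d$ functions of $H$ have their value at $x$ in $[C(x),z]$. Lemma~\ref{lem:zone}, applied to $H_\tau$ and $\varphi$, gives the first bound. Applied to $H$ and $\Delta$, it gives the second, because the cells have disjoint interiors.
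\end{proof}

The next lemma adapts Chazelle's method of counting vertices with an approximation~\cite{Chazelle}. The complexity of $C$ plays no role in it.

\begin{lemma}\label{lem:transfer}
$X_\varphi(A)/|A|^i\le X_\varphi(H_\tau)/m^i+c\varepsilon$, where $c$ depends only on $d$ and $\rho$.
\end{lemma}
\begin{proof}
The two fractions are the probabilities that $i$ independent uniform draws from $A$, or from $H_\tau$, form an exposed sequence. We switch the draws from $A$ to $H_\tau$ one at a time. Condition on the other $i-1$ draws. If their equations do not define a line in $\aff\varphi\times\R$, no completion is exposed. Otherwise let $\ell$ be this line.

The region on or below $C$ is convex, and $\nu$ has a bounded number of pieces. So the points of $\ell$ that satisfy \eqref{eq:exposed} form a disjoint union of points and bounded open segments, whose number is bounded in terms of $d$ and $\rho$. For each of these parts, consider the functions whose graph meets $\ell$ exactly once and does so in that part. They form a range, determined by two points of $\ell$. The exposed completions are the disjoint union of these ranges, and the switch changes the probability of each range by at most $\varepsilon$.
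\end{proof}

\paragraph{Proof of Theorem~\ref{thm:refine}.}
Let $r\ge\rho$ be a sample size given by (F2) for $\eta=1/(2M\rho)$. Thus $r=O(\rho\log\rho)$, with a constant depending only on $d$. Set $\varepsilon=\min\{\eta,1/(cr^d)\}$. Let $R$ consist of $r$ independent uniform draws from $A$.

A range with more than $t'\ge m/(M\rho)$ members of $H_\tau$ contains at least $\eta|A|$ members of $A$. Hence $R$ is a net with probability at least $3/4$. By Lemma~\ref{lem:transfer},
\[
\mathbf E[X_\varphi(R)]\le r^iX_\varphi(A)/|A|^i\le r^iX_\varphi(H_\tau)/m^i+1 .
\]
For a proper face we have $i\le d-1$, and this is at most $a_2r^{d-1}/\rho+1$ by Lemma~\ref{lem:exposed}. For $\varphi=\tau$ it is at most $r^dX_\tau(H_\tau)/t^d+1$. With probability at least $1/2$, the sum $\sum_\varphi X_\varphi(R)$ is at most twice its expectation. By Lemmas~\ref{lem:net} and~\ref{lem:children}, some accepted subset therefore has at most
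\[
a_3\left(\frac{r^{d-1}}{\rho}+\frac{r^d}{t^d}X_\tau(H_\tau)\right)
\]
children, and the subset chosen by the algorithm has no more.

Since $r^{d-1}/\rho=O(\rho^{d-2}\log^{d-1}\rho)$, we can fix $\rho$ so that $a_3r^{d-1}/\rho\le\rho^{d-1}/2$. We sum over all cells and use the second part of Lemma~\ref{lem:exposed}. This gives at most $\frac12\rho^{d-1}N+O((|H|/t)^{d-1})$ new cells. \qed

\section{The planar case}\label{sec:plane}

\begin{theorem}\label{thm:plane}
For $n$ points in general position in the plane and any $k$, the region $D_k$ can be computed deterministically in $O(n\log n)$ time. The same holds for $k^*$ and a Tukey median.
\end{theorem}

\paragraph{The region.}
The cells are now intervals. We keep the cells and the points of $W$ sorted by $x$. New points and queries arise in groups of $O(1)$ per cell, so they can be merged into this order in linear time. The hull test is then linear too. By Corollary~\ref{cor:phases}, each phase takes $O(n)$ time.

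After $O(\log n)$ phases with $k'=k$, we have a $(k,1)$-cover of size $O(n)$ for each of the three instances of $P$. Lemmas~\ref{lem:use}(a) and~\ref{lem:dual} give $O(n)$ halfplanes whose intersection is $D_k$. We intersect them in $O(n\log n)$ time.

\paragraph{The median.}
We run the phases on the three instances together and determine $k^*$ along the way. The invariant is that we have a $(k,t)$-cover of each instance, and $k\le k^*\le k+2t$. It holds initially with $k=1$ and $t=t_0$.

Suppose that $t>1$, and let $t'=t/\rho$. For each of the $2\rho+1$ values $j=k,k+t',\ldots,k+2t$, we compute $t'$-witness sets for rank $j+t'$ by Lemma~\ref{lem:use}(b). By Lemma~\ref{lem:dual}, they define a set $Q_j$ with $D_{j+t'}\subseteq Q_j\subseteq D_j$. We test by linear programming whether $Q_j$ is empty. This is a quasi-decision: if $Q_j\ne\emptyset$ then $k^*\ge j$, and if $Q_j=\emptyset$ then $k^*<j+t'$. All the tests take $O(n)$ time.

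Let $k'$ be the largest tested $j$ with $Q_j\neq\emptyset$, or $k$ if there is none. Then $k^*\ge k'$. If $k'=k+2t$, then $k^*=k'$. Otherwise $Q_{k'+t'}=\emptyset$, so $k^*<k'+2t'$. Applying Theorem~\ref{thm:refine} with this $k'$ restores the invariant.

When $t=1$, Lemma~\ref{lem:use}(a) describes each of $D_k,D_{k+1},D_{k+2}$ by $O(n)$ halfplanes. Three linear programs then give $k^*$ and a point of $D_{k^*}$. This proves Theorem~\ref{thm:plane}.

\section{The three-dimensional case}\label{sec:space}

In this section $d=3$. We prove the following trade-off between error and time.

\begin{theorem}[Approximate Representation]\label{thm:approx}
Given an instance of size at most $n$, a rank $k$, and an integer $0\le\delta<n$, one can compute a $\delta$-witness set for rank $k$ in $O(n^2/(\delta+1))$ time.
\end{theorem}

\begin{corollary}[Quasi-Decision]\label{cor:quasi}
Given $P$, $k$, and $0\le\delta<n$, one can correctly report either ``$k^*<k$'' or ``$k^*\ge k-\delta$'' in $O(n^2/(\delta+1))$ time.
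\end{corollary}
\begin{proof}
The set $Q$ of Lemma~\ref{lem:dual} is given by $O(n^2/(\delta+1))$ halfspaces. Test by linear programming whether it is empty.
\end{proof}

The proof of Theorem~\ref{thm:approx} uses two procedures. Both run the phases with $k'=k$, and their bounds follow by summing Corollary~\ref{cor:phases} over the phases.

\paragraph{The direct algorithm.}
Compute a $(k,t)$-cover, where $t$ is the largest power of $\rho$ with $t\le\delta+1$. Then apply Lemma~\ref{lem:use}(a) if $t=1$, and Lemma~\ref{lem:use}(b) otherwise. In the latter case $t/\rho\le\delta$, so the result is always a $\delta$-witness set. This takes $O(n^2/(\delta+1))$ time, plus hull tests of total size $O(n^2/(\delta+1)^2)$. If $\delta+1\ge\log n$, the total time is $O(n^2/(\delta+1))$.

\paragraph{Reduction to size $s$.}
Let $M\le s\le n$. Compute a $(k,t)$-cover, where $t$ is the largest power of $\rho$ with $Mt\le s$. By Lemma~\ref{lem:use}(a), it remains to find $\delta$-witness sets for $O((n/s)^2)$ instances of size at most $s$. If $s\ge\log n$, the reduction takes $O(n^2/s)$ time.

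\medskip
We may assume $n\ge M$. Let $n_0=n$ and $n_{i+1}=\max\{M,\lceil\log_2 n_i\rceil\}$. For $i=1,2$, reducing successively to sizes $n_1,\ldots,n_i$ takes $O(n^2/n_i)$ time and leaves $O((n/n_i)^2)$ instances of size at most $n_i$.

\subsection{The case $\delta+1\ge n_3$}

Let $i\in\{0,1,2\}$ be the least index with $\delta+1\ge n_{i+1}$. Then $\log n_i\le\delta+1\le n_i$. We reduce $i$ times and run the direct algorithm on each resulting instance, in $O(n_i^2/(\delta+1))$ time per instance. The total time is $O(n^2/(\delta+1))$.

\subsection{The case $\delta+1<n_3$}

Each reduction loses a constant factor, so we cannot keep reducing. Let $b=n_2=O(\log\log n)$ and $s=n_3=O(\log b)$. After two reductions, we solve each of the $O((n/b)^2)$ instances with a precomputed algebraic computation tree, whose nodes perform arithmetic operations and sign tests. The construction uses the halving argument of~\cite{Fredman,CZ}, in the guess-and-verify form of~\cite{CCZ}.

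\begin{lemma}\label{lem:tree}
For each size $m\le b$ and rank $k\le m$, there is a computation tree of depth $O(b^2/(\delta+1))$ that outputs a $\delta$-witness set for rank $k$ in every instance of size $m$. All these trees can be built in $2^{\poly(b)}$ time.
\end{lemma}
\begin{proof}
An instance is given by $3m+6$ reals. Our procedures apply only arithmetic operations and sign tests to their real input. So, for a fixed size and rank, a procedure with running time $T$ unfolds into a tree of depth $O(T)$. The \emph{trace} of an instance is the path that it follows in the tree of the direct algorithm.

\emph{Checking a trace.} Let $\pi$ be the trace of some instance of size at most $s$. Its \emph{checker} is a program for instances of the same size and rank. It repeats the operations and sign tests that $\pi$ performs outside the hull tests. It takes the labels of the hull tests from $\pi$, and for each inner label it verifies that the query lies on or below the nonvertical triangle reported in $\pi$. It fails if a verification fails, if a sign differs from that in $\pi$, or if a divisor is zero.

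The checker has length $O(s^2/(\delta+1))$, and it succeeds on every instance with trace $\pi$. Whenever it succeeds, it has carried out the direct algorithm with hull tests whose inner labels are correct. By Lemma~\ref{lem:sound}, its output is then a $\delta$-witness set.

\emph{Counting traces.} Our tree begins with the reduction to size $s$, which has depth $O(b^2/s)$. Fix a leaf of this part. The leaf determines the number $L=O((b/s)^2)$ of subinstances $I_1,\ldots,I_L$, together with their sizes and ranks. It also expresses their data as rational functions of the input. These have degree $b^{O(1)}$. Indeed, there are $O(\log b)$ phases, and each vertex of a child is a rational function of bounded degree in the vertices of its parent and the coefficients of at most three functions.

The \emph{profile} of an input reaching this leaf is the sequence of the traces of $I_1,\ldots,I_L$. The direct algorithm takes $O(s^3)$ steps on $I_l$. So its tree has $2^{O(s^3)}$ nodes, each of which handles a rational function of degree $2^{O(s^3)}$ in the data of $I_l$. Since $b\le2^s$, the profile is determined by the signs of $2^{O(s^3)}$ polynomials of degree $2^{O(s^3)}$ in the $O(b)$ input variables. Now $p$ polynomials of degree at most $D$ in $v$ variables have $(2pD)^{O(v)}$ sign patterns~\cite{PR}. Hence only $2^{O(bs^3)}$ profiles occur.

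\emph{Guessing.} Below the leaf we maintain a set $\calS$ that contains the true profile. Initially it consists of all profiles that occur. For $l=1,\ldots,L$ we proceed as follows.
\begin{enumerate}
\item If more than half of the profiles in $\calS$ have the same $l$-th entry $\pi$, run the checker of $\pi$ on $I_l$. If it succeeds, use its output and go on to $I_{l+1}$.
\item If there is no such $\pi$, or if the checker fails, run the direct algorithm on $I_l$. Remove from $\calS$ all profiles whose $l$-th entry differs from the observed trace.
\end{enumerate}
In Step~2 the observed trace is not a majority entry, so $\calS$ loses at least half of its members. Thus Step~2 is executed $O(bs^3)$ times. Lemma~\ref{lem:use}(a) combines the outputs. As $\delta+1\le s=O(\log b)$, the depth is
\[
O(b^2/s)+L\cdot O\bigl(s^2/(\delta+1)\bigr)+O(bs^6)=O\bigl(b^2/(\delta+1)\bigr).
\]

\emph{Building the tree.} The tree has $2^{\poly(b)}$ nodes. To build it, we only need to know which of the $2^{\poly(b)}$ pairs of a leaf and a sequence of paths occur. The condition that the input is an instance is a conjunction of $O(b^4)$ semialgebraic conditions of constant complexity. With one extra variable per operation, the occurrence of a pair is therefore an existential sentence over the reals of length $\poly(b)$. Such a sentence can be decided in $2^{\poly(b)}$ time~\cite{Renegar}.
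\end{proof}

The trees are built once, in $2^{\poly(b)}=O(n)$ time. Following a tree costs $O(1)$ time per node. So all instances of size at most $b$ are solved in $O((n/b)^2\cdot b^2/(\delta+1))$ time. This completes the proof of Theorem~\ref{thm:approx}.

\subsection{Wrapping things up}

\begin{theorem}\label{thm:space}
For $n$ points in general position in $\R^3$ and any $k$, one can compute $O(n^2)$ halfspaces whose intersection is $D_k$ deterministically in $O(n^2)$ time, and the face structure of $D_k$ in $O(n^2\log n)$ time. One can also compute $k^*$ and a Tukey median deterministically in $O(n^2)$ time.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:approx} with $\delta=0$ and Lemma~\ref{lem:dual} give the halfspaces. Their intersection can be constructed in $O(n^2\log n)$ time~\cite{PS}.

To find $k^*$, we maintain integers $\alpha\le k^*\le\beta$, starting with $\alpha=1$ and $\beta=n$. While $w=\beta-\alpha\ge1$, we apply Corollary~\ref{cor:quasi} with $k=\alpha+\lceil w/2\rceil$ and $\delta=\lfloor w/4\rfloor$. According to the answer, we set $\beta=k-1$ or $\alpha=k-\delta$. The step takes $O(n^2/w)$ time and leaves an interval of length at most $3w/4$. The costs are thus bounded by a geometric series with sum $O(n^2)$. Finally, we compute halfspaces for $D_{k^*}$ and find a common point by linear programming.
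\end{proof}

\section{The higher-dimensional case}\label{sec:high}

\begin{theorem}\label{thm:high}
For $n$ points in general position in $\R^d$, $d\ge4$, and any $k$, one can compute a list of halfspaces whose intersection is $D_k$ deterministically in $n^{d-1}\log^{O(1)}n$ time.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:dual}, it suffices to compute $0$-witness sets. Let $T(n)$ be the time needed for an instance of size at most $n$. Instances with $n<M^2$ take constant time. Otherwise we compute a $(k,t)$-cover, where $t$ is the largest power of $\rho$ with $Mt\le\sqrt n$. It has $O(n^{(d-1)/2})$ cells. Its hull tests have total size $O(n^{(d-1)/2})$ and so take $O(n^{d-1})$ time. We recurse on the cells and apply Lemma~\ref{lem:use}(a). This gives
\[
T(n)=O(n^{d-1})+O(n^{(d-1)/2})\cdot T(\lfloor\sqrt n\rfloor).
\]
The ratio $T(n)/n^{d-1}$ grows by at most a constant factor at each of the $O(\log\log n)$ levels of the recursion.
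\end{proof}

We finish by showing that the exponent $d-1$ cannot be lowered. For $d=3$, a quadratic lower bound is due to Agarwal, Sharir, and Welzl~\cite{ASW}.

\begin{theorem}\label{thm:lower}
For all $d\ge2$ and $k\ge1$, there are $n=(d+1)k$ points in general position in $\R^d$ whose center region $D_k$ has at least $\binom{k+d-2}{d-1}=\Omega(n^{d-1})$ facets.
\end{theorem}
\begin{proof}
Start with $k$ copies of the origin and the points $e_i/\sqrt j$, for $1\le i\le d$ and $1\le j\le k$, where $e_i$ is the $i$-th unit vector. For each of the $\binom{k+d-2}{d-1}$ vectors $c$ of $d$ nonnegative integers with sum $k-1$, let $v_c=(\sqrt{c_1+1},\ldots,\sqrt{c_d+1})$. We claim that a point $q$ of the open positive orthant lies in $D_k$ if and only if $\langle v_c,q\rangle\le1$ for all $c$.

Suppose that $q\notin D_k$. Then some closed halfspace with $q$ on its boundary contains fewer than $k$ points. It misses the origin, so it has the form $\{p:\langle u,p\rangle\ge1\}$ with $\langle u,q\rangle=1$. Choose $c$ so that the halfspace contains at most $c_i$ points of the $i$-th axis, for every $i$. Then $u_i<\sqrt{c_i+1}$ for all $i$, and so $\langle v_c,q\rangle>1$. Conversely, if $\langle v_c,q\rangle>1$, then the halfspace $\{p:\langle v_c,p\rangle\ge\langle v_c,q\rangle\}$ misses the origin and contains at most $c_i$ points of the $i$-th axis. This proves the claim.

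The vectors $v_c$ are distinct and all have squared length $k+d-1$. By the Cauchy--Schwarz inequality, the point $v_c/(k+d-1)$ satisfies the inequality for $c$ with equality and all the others strictly. Hence $D_k$ is full-dimensional and has a facet for every $c$.

It remains to achieve general position. Let $D_k$ contain a ball of radius $\theta$ about a point $q_0$, and move every point by at most $\eta<\theta$. The $k$-th largest projection on each unit vector changes by at most $\eta$. The new region therefore lies between the two copies of $D_k$ scaled about $q_0$ by $1-\eta/\theta$ and $1+\eta/\theta$. So it converges to $D_k$ as $\eta\to0$. A full-dimensional limit of polytopes with at most $F$ facets has at most $F$ facets. Hence a sufficiently small generic perturbation does not decrease the number of facets.
\end{proof}

\end{document}
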